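\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newenvironment{remark}{\noindent\textbf{Remark}.}{\hfill$\square$\medskip}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\QQ}{\mathcal Q_1}
\newcommand{\XX}{\mathcal X}
\numberwithin{equation}{section}

\begin{document}
\title[A Hele-Shaw bubble with kinetic undercooling]{Stability and breakdown of a translating two-phase Hele-Shaw bubble with kinetic undercooling}
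\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a bubble of unit radius carried by a uniform flow in a Hele-Shaw cell, when the pressure jump is $\eps$ times the normal velocity and the viscosity ratio is $\mu\in[0,1)$. For $\mu=0$ this is the moving boundary model of a streamer. If $\eps<(1-\mu)/2$, every small smooth perturbation of the translating circle exists globally and converges exponentially to a translate of it. The bound is sharp. If $\eps\ge(1-\mu)/2$ the curvature is unstable, and if $\eps>(1-\mu)/2$ arbitrarily small smooth perturbations lose smoothness in finite time.
\end{abstract}
\maketitle

\section{Introduction.}

A bubble driven through a more viscous fluid in a Hele-Shaw cell is subject to the Saffman--Taylor instability at its front, and the initial value problem needs a regularizing boundary condition. Two are in common use. One is surface tension. The other, called kinetic undercooling, makes the pressure jump proportional to the normal velocity (see Chapman and King \cite{CK}). For an inviscid bubble the second condition also gives the moving boundary model of a streamer, the ionization front that precedes a spark \cite{MES,EMS}. Under either condition a circle translates steadily, and the basic question is whether nearby shapes return to it.

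With surface tension the answer is known. Bubbles at rest were treated by Constantin and Pugh \cite{CP} and by Ye and Tanveer \cite{YT1}, translating bubbles in \cite{YT2}, and bubbles driven by gravity by Gancedo {\it et al.} \cite{GGPS,GGHPS}. These proofs rest on parabolic smoothing.

Kinetic undercooling gives no smoothing, and as far as we know the question has remained open. Meulenbroek, Ebert and Sch\"afer \cite{MES,EMS} solved the linearized problem for a special value of the kinetic coefficient and found that perturbations are swept to the back of the circle. Tanveer {\it et al.} \cite{TSBE} studied the spectrum for general values, analytically and numerically. Kao {\it et al.} \cite{Kao} gave numerical evidence that the circle attracts small perturbations in the nonlinear problem. There is also evidence pointing the other way. Computations in \cite{Kao} and by Dallaston and McCue \cite{DM} show smooth interfaces becoming singular, and G\"unther and Prokert \cite{GP} constructed non-circular travelling waves, of finite regularity, near the circle.

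Here we decide the nonlinear stability of the circle under smooth perturbations, for every kinetic coefficient and every bubble less viscous than its surroundings.

Scale lengths so that the bubble $\Omega(t)$ has area $\pi$. Let $\mu\in[0,1)$ be the ratio of interior to exterior viscosity and let $\eps>0$ be the kinetic coefficient. The velocity potentials, $\phi_+$ outside and $\phi_-$ inside, are harmonic and satisfy
\begin{equation}\label{1.1}
\begin{gathered}
\partial_{\bf n}\phi_+=\partial_{\bf n}\phi_-=V,\qquad \phi_+-\mu\phi_-=\eps V\quad\text{on }\partial\Omega,\\
\nabla\phi_+=(U,0)+O(|x|^{-2})\quad\text{at infinity}.
\end{gathered}
\end{equation}
Here ${\bf n}$ is the outward normal and $V$ is the normal velocity of $\partial\Omega$. The shape determines $V$ uniquely, since for the difference of two solutions $\int|\nabla\phi_+|^2+\mu\int|\nabla\phi_-|^2+\eps\oint V^2=0$. We choose the unit of time so that $U=(1+\mu+\eps)/2$. The unit circle then moves to the right with speed one. In polar coordinates about its center,
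\[
\phi_-=r\cos\al,\qquad \phi_+=\big(Ur+(U-1)/r\big)\cos\al .
\]

We use the equal-arclength description of Hou, Lowengrub and Shelley \cite{HLS}. The boundary is $z(\al,t)\in\mathbb C$, with
\[
{\bf n}=e^{i(\al+\theta)},\qquad z_\al=iR(t){\bf n},\qquad z_t=(V+iT){\bf n}.
\]
Its length is $2\pi R$ and its curvature is $\kappa=(1+\theta_\al)/R$. We choose the origin of $\al$ so that $\theta$ has mean zero. Equating the two expressions for $z_{\al t}$ gives
\begin{equation*}
\left\{\begin{aligned}
R\theta_t&=T(1+\theta_\al)-V_\al,\\
R_t&=T_\al+V(1+\theta_\al),\qquad \int_0^{2\pi}T(1+\theta_\al)\,d\al=0.
\end{aligned}\right.\tag{A.1}
\end{equation*}
The second line determines $R_t$ and the periodic function $T$. Let
\[
\CC[z]h(\al)=\frac1{\pi i}\,PV\!\int_0^{2\pi}\frac{h(\al')z_\al(\al')}{z(\al)-z(\al')}\,d\al' .
\]
If the flow is represented by a vortex sheet of real strength $\gamma$ with mean zero, then \eqref{1.1} is equivalent to
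\begin{equation*}
\left\{\begin{aligned}
&w_\pm=Uz_\al+\tfrac12z_\al\,\CC[z](\gamma/z_\al)\pm\tfrac12\gamma,\\
&V=\Im w_\pm/|z_\al|,\qquad \Re(w_+-\mu w_-)=\eps V_\al .
\end{aligned}\right.\tag{A.2}
\end{equation*}
The functions $W_\pm=w_\pm/z_\al$ are the boundary values of the holomorphic complex velocities, and $\Re w_\pm=\partial_\al\phi_\pm$. System (A.2) is valid in any parametrization. Finally, the curve is closed when
\begin{equation}\label{1.2}
\int_0^{2\pi}e^{i(\al+\theta)}\,d\al=0 .
\end{equation}

\begin{definition}
A smooth, real, $2\pi$-periodic function $\theta_0$ is \emph{admissible} if it has mean zero and satisfies \eqref{1.2}. A \emph{smooth solution} is a smooth family of smooth Jordan curves moving according to \eqref{1.1}. We put
\[
p=\frac{1-\mu}\eps,\qquad q=\frac{1+\mu}\eps,\qquad s_*=p-\frac12 .
\]
\end{definition}

\begin{note}
We write $\|f\|_s^2=|\hat f(0)|^2+\sum|k|^{2s}|\hat f(k)|^2$ for the norm of $H^s$, and $|f|_r$ for the norm of $L^r(d\al/2\pi)$. The Hilbert transform $\HH$ has symbol $-i\,{\rm sgn}\,k$, and $\Lambda=\HH\partial_\al$. Constants may depend on $\eps$, $\mu$ and the indices of the norms.
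\end{note}

Our starting point is the idea of Ye and Tanveer \cite{YT1}: solve \eqref{1.2} for the neutral first harmonics of $\theta$, and look for a decaying energy for the other modes. The new difficulty is that no Sobolev norm can serve as that energy. Reflecting in the $y$-axis and reversing time preserves \eqref{1.1}, so the circle cannot be asymptotically stable in any one reflection-invariant norm. We find that the reduced linearized flow conserves a norm equivalent to that of $H^{s_*}$. Decay needs more than $s_*$ derivatives at the front and fewer than $s_*$ at the back. The nonlinear terms need more than $3/2$ derivatives everywhere. These requirements are compatible exactly when $p>2$.

Our main results are the following.

\begin{theorem}\label{thm1}
Let $0<\eps<(1-\mu)/2$ and $3/2<s<s_*$. There are an integer $m$ and constants $\delta,c,C>0$ such that every admissible $\theta_0$ with $\|\theta_0\|_m\le\delta$ generates a unique smooth solution for all $t\ge0$. For some $z_\infty\in\mathbb C$,
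\[
\|\theta(\cdot,t)\|_s+\big\|z(\cdot,t)-t-z_\infty-e^{i\al}\big\|_{C^2}\le Ce^{-ct}\|\theta_0\|_m .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\eps\ge(1-\mu)/2$.
\begin{enumerate}
\item[(i)] There is $c>0$ such that, for every $m$ and every $\delta>0$, some admissible $\theta_0$ with $\|\theta_0\|_m\le\delta$ generates a solution with $|\kappa-1|_\infty\ge c$ at a later time.
\item[(ii)] If $\eps>(1-\mu)/2$, then $\theta_0$ can be chosen so that no smooth solution with this initial shape exists for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the shape of the singularity in (ii), nor whether smoothness is lost when $\eps=(1-\mu)/2$.
\end{remark}

Several tools come from other settings. Norms of variable order and the quasi-compactness argument are familiar from hyperbolic dynamics \cite{FS,He}. Regularity is deduced from invariance under reparametrization as in \cite{EM}. Eigenvalues are excluded by a positive commutator for Jacobi matrices, as in \cite{Do}. The last step in Theorem \ref{thm2} is a wave-breaking argument in the spirit of \cite{CE}.

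In \S2 we remove the first harmonics, compute the linearization, and deduce Theorem \ref{thm1} from the propositions stated there. Section 3 collects estimates for $V$, and \S4 contains the energy estimate. In \S5 we prove existence and decay, and in \S6 Theorem \ref{thm2}. Two technical lemmas are proved in the appendix.

\section{Equivalent evolution equations}

\begin{definition}\label{def2.1}
Let $\QQ$ be the projection that removes the Fourier modes $0,\pm1$, and let $\dot H^s=\QQ H^s$. Fix a smooth, even, periodic function $\rho\ge0$ with the following properties on $[0,\pi]$: it is nonincreasing, it equals $1$ on $[0,\pi/4]$, it is positive exactly on $[0,3\pi/4)$, and $-\rho_\al\ge3\rho$ on $[\pi/3,3\pi/4]$. Put $X=\rho\,\partial_\al$. For $s>1$ and an integer $n$, define
\[
\tn f=\|f\|_s+\sum_{j=0}^n\|X^jf_\al\|_0 .
\]
Let $\XX$ be the completion of the smooth functions in this norm, and $\dot\XX=\QQ\XX$. The integer $n=n(\eps,\mu,s)$ is fixed in \S4.
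\end{definition}

\begin{note}\label{note2.2}
The operators $X^j\partial_\al$, $\partial_\al X^j$ and $\rho^j\partial_\al^{j+1}$ differ by combinations of $X^i\partial_\al$, $i<j$, with smooth coefficients. Hence $\tn f$ is equivalent to $\|f\|_s+\sum_{j\le n}\|X^jf\|_1$, and $\XX$ is a Banach algebra. Its elements belong to $H^{n+1}$ locally in $|\al|<3\pi/4$.
\end{note}

The next statement is essentially from \cite{YT1}.

\begin{prop}\label{prop2.3}
For small real $u\in\dot H^1$ there is a unique small real first harmonic $g(u)$ such that $\theta=u+g(u)$ satisfies \eqref{1.2}, and a unique $R(u)>0$ such that the corresponding curve encloses area $\pi$. Both are real-analytic in $u$, and $|g(u)|_\infty+|R(u)-1|\le C\|u\|_1^2$.
\end{prop}

\begin{proof}
The derivative of the integral in \eqref{1.2} at $\theta=0$ is $2\pi i\hat\theta(-1)$. It vanishes on $\dot H^1$ and is invertible on the real first harmonics, so the implicit function theorem gives $g$. The area of the curve with $R=1$ is analytic in $u$, and is maximal at $u=0$ by the isoperimetric inequality.
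\end{proof}

Thus $u=\QQ\theta$ determines the curve up to translation, and with it $V$, $R_t$ and $T$. Put $b=-T/R$ and $f=(T-V_\al)/R$, so that (A.1) reads $\theta_t+b\theta_\al=f$. Applying $\QQ$ gives
\begin{equation*}
u_t+b(u)u_\al=F(u),\qquad F(u)=\QQ(f-b\,g_\al)+(I-\QQ)(b\,u_\al).\tag{B}
\end{equation*}

\begin{lemma}\label{lem2.4}
While $\|u\|_1$ is small, smooth solutions of \eqref{1.1} with area $\pi$ correspond to smooth solutions of {\rm(B)}, up to a fixed translation.
\end{lemma}

\begin{proof}
One direction has just been shown. Conversely, let $u$ solve (B), and let $z(\cdot,t)$ be the associated curves. The field $(V+iT){\bf n}$ is a variation of closed curves. It preserves the area because $\oint V=0$, and it preserves the equal-arclength condition and the mean of $\theta$ by the choice of $T$. The variation of $(\theta,R)$ that it induces is therefore tangent to the graph $u\mapsto(u+g(u),R(u))$. Its $\QQ$-component is $u_t$, so it equals $(\theta_t,R_t)$. Hence $z_{\al t}=\partial_\al[(V+iT){\bf n}]$, and a time-dependent translation gives $z_t=(V+iT){\bf n}$.
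\end{proof}

At $u=0$ we have $V=\cos\al$, $b=\sin\al$ and $F=0$. Let $\cA=F'(0)$.

\begin{prop}\label{prop2.5}
There is $\delta_0>0$ such that, for each integer $m\ge1$, the maps $b$ and $F$ are smooth from $\{u\in\dot H^m:\|u\|_1<2\delta_0\}$ to $H^m$, and are Lipschitz for $m=1$. On this set,
\begin{gather}
|b_\al-\cos\al|_\infty\le C(|u_\al|_\infty+\|u\|_1),\label{2.1}\\
\|b\|_m+\|F\|_m\le C(\|u\|_{m-1})(1+\|u\|_m)\qquad(m\ge2),\label{2.2}\\
\|b-\sin\al\|_2\le C\|u\|_2,\qquad\|F-\cA u\|_2\le C\|u\|_1\|u\|_2.\label{2.3}
\end{gather}
Given $s>1$ and $n$, we may decrease $\delta_0$ so that $\|u\|_s\le\delta_0$ implies
\begin{equation}\label{2.4}
\|b-\sin\al\|_s\le C\|u\|_s,\qquad\|F-\cA u\|_s\le C\|u\|_s^2,
\end{equation}
and so that the same statement holds with $\tn\cdot$ in place of $\|\cdot\|_s$.
\end{prop}

\begin{remark}
The proof is in \S3.
\end{remark}

\subsection{The linearized operator.}
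Let $\LL=-\sin\al\,\partial_\al+\cA$. We write $u_k=\hat u(k)$.

\begin{lemma}\label{lem2.6}
For $k\ge2$ we have $(\LL u)_{\pm k}=a_ku_{\pm(k+1)}-c_ku_{\pm(k-1)}$, where
\[
a_k=\frac{(k-1)(k+1)^2(k+2p)}{2k(k+2)(k+q)},\qquad c_k=\frac{(k-1)^2(k+1)}{2k(k+q)} .
\]
\end{lemma}

\begin{proof}
Write $V=\cos(\al+\theta)+v$ and $T=-\sin(\al+\theta)+\tau$. Then
\begin{equation}\label{2.5}
R\theta_t=\tau(1+\theta_\al)-v_\al,\quad \tau_\al=R_t-v(1+\theta_\al),\quad z_t=1+(v+i\tau){\bf n}.
\end{equation}
Both $v$ and $\tau$ vanish at $u=0$. To first order, therefore, $\partial_tu_k=(k^2-1)\hat v(k)/(ik)$.

A variation $u$ displaces the circle normally by a function $\eta$ of mean zero, with $u_\al=-\eta_{\al\al}-\eta$. Thus $\hat\eta(k)=iku_k/(k^2-1)$ for $|k|\ge2$. Let $\psi_\pm$ be the values on the unit circle of the first variations of $\phi_\pm$. The first variation of $V$ is $v+\eta_\al\sin\al$, and differentiating \eqref{1.1} gives
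\begin{align*}
v+\eta_\al\sin\al&=-\Lambda\psi_++(\mu+\eps-1)\eta\cos\al+(\mu+\eps)\eta_\al\sin\al,\\
v&=\Lambda\psi_-,\\
\eps(v+\eta_\al\sin\al)&=\psi_+-\mu\psi_-+(1-\mu)\eta\cos\al .
\end{align*}
Eliminating $\psi_\pm$, we obtain
\[
(1+\mu+\eps\Lambda)v=(1-\mu)\Lambda(\eta\cos\al)-\eps\Lambda(\eta_\al\sin\al)+(\mu+\eps-1)(\eta\sin\al)_\al .
\]
For $k\ge2$ this says
\[
2(k+q)\hat v(k)=k\big[(k+2p)\hat\eta(k+1)-(k-2)\hat\eta(k-1)\big].
\]
Substitution gives the formula for positive modes. The negative modes follow because $\LL$ is real.
\end{proof}

In particular,
\begin{equation}\label{2.6}
a_k=\tfrac12(k-1+2p-q)+O(k^{-1}),\qquad c_{k+1}=\tfrac12(k-q)+O(k^{-1}).
\end{equation}
Since $a_k$ and $c_k$ are rational in $k$, the operator $\cA\QQ$ is pseudodifferential of order zero. We denote it by $\cA$ as well.

\subsection{Main results.}
Put $N=|u_\al|_\infty+\tn u$, and
\[
\omega=s-s_*\ \text{ if }s\ge s_*,\qquad \omega=\max\{-1,(s-s_*)/2\}\ \text{ if }s<s_* .
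\]

\begin{prop}\label{prop2.7}
For smooth $u_0=\QQ u_0$ with $\|u_0\|_1\le\delta_0$, equation {\rm(B)} has a unique local smooth solution. It can be continued as long as $\|u\|_1\le\delta_0$ and $|u_\al|_\infty$ stays bounded.
\end{prop}

\begin{prop}\label{prop2.8}
Let $s>1$, let $n$ be large enough, and let
\[
E=\|u\|_s^2+\|\rho^n\partial_\al^{n+1}u\|_0^2 .
\]
Then $E$ is equivalent to $\tn u^2$. For every $\eta>0$, smooth solutions of {\rm(B)} with $\tn u\le\delta_0$ satisfy
\begin{equation}\label{2.7}
\tfrac12\frac{dE}{dt}\le(\omega+\eta+CN)E+C_\eta\|u\|_0^2 .
\end{equation}
Smooth solutions of $u_t=\LL u$ satisfy the same inequality without the term $CN$.
\end{prop}

\begin{prop}\label{prop2.9}
Let $s>1$. If $s<s_*$, the following holds for some $\nu<0$. If $s\ge s_*$, it holds for every $\nu>s-s_*$. There are $\delta_1,C>0$ such that a smooth solution of {\rm(B)} with $N\le\delta_1$ on $[0,t]$ satisfies
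\[
\tn{u(t)}\le Ce^{\nu t}\tn{u(0)} .
\]
\end{prop}

\begin{remark}
Proposition \ref{prop2.8} is proved in \S4, and the other two in \S5.
\end{remark}

\noindent{\bf Proof of Theorem \ref{thm1}:} Take $m=n+1\ge s$, so that $\tn{u_0}\le C\|\theta_0\|_m$. Since $s>3/2$, we have $N\le C\tn u$. If $\|\theta_0\|_m$ is small, Proposition \ref{prop2.9} with $\nu<0$ shows that $N$ never reaches $\delta_1$. By Proposition \ref{prop2.7} and Lemma \ref{lem2.4} the solution is global, and $\|\theta\|_s\le Ce^{\nu t}\|\theta_0\|_m$. This bounds $z-\hat z(0)-e^{i\al}$ in $H^{s+1}\subset C^2$. By \eqref{2.5}, $|z_t-1|_\infty\le C\|u\|_s$. Hence $\hat z(0;t)-t$ converges at the same rate. \qed

\section{Preliminary Lemmas}

Let $z_0=e^{i\al}$. Then $\CC[z_0]h=-i\HH h-\hat h(0)$, and we write $[\HH,a]h=\HH(ah)-a\HH h$.

\begin{lemma}\label{lem3.1}
Let $s\ge1$. Near $z_0$, the map $z\mapsto\CC[z]-\CC[z_0]$ is analytic from $H^{s+1}$ to the bounded operators $H^1\to H^{s+1/2}$. Moreover, $\|[\HH,a]h\|_{s-1/2}\le C\|a\|_s\|h\|_0$.
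\end{lemma}

\begin{proof}
Let $\Delta a=(a(\al)-a(\al'))/(e^{i\al}-e^{i\al'})$. For $a=e^{ik\al}$ this is a sum of $|k|$ monomials in $e^{\pm i\al},e^{\pm i\al'}$, each of total degree $k-1$ and with exponents at most $|k|$ in size. Different values of $k$ give orthogonal sums. Hence $\|\Delta a\|_{H^r(\mathbb T^2)}\le C\|a\|_{r+1/2}$ for $r\ge0$. Integration by parts gives
\[
(\CC[z]-\CC[z_0])h=\frac1{\pi i}\int_0^{2\pi}h_\al(\al')\log\big(1+\Delta(z-z_0)\big)\,d\al' .
\]
The space $H^{s+1/2}(\mathbb T^2)$ is an algebra, and a kernel in $H^r(\mathbb T^2)$ maps $L^2$ to $H^r$. This proves the first claim. The kernel of $[\HH,a]$ is a constant multiple of $(e^{i\al}+e^{i\al'})\Delta a$, which proves the second.
\end{proof}

\begin{lemma}\label{lem3.2}
Let $s\ge1$. For $z$ near $z_0$ in $H^{s+1}$, system {\rm(A.2)} has a unique solution, and $w_\pm\in H^s$ and $V=V[z]\in H^{s+1}$ are real-analytic in $z$. If $z$ is smooth and near $z_0$ in $H^2$, and $Y=a(\al)\partial_\al$ is a smooth vector field, then
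\begin{equation}\label{3.1}
Y^jV[z]=\sum_{j_1+\dots+j_l=j}c_{j_1\dots j_l}\,D^lV[z](Y^{j_1}z,\dots,Y^{j_l}z),
\end{equation}
where all $j_i\ge1$ and the coefficients are universal.
\end{lemma}

\begin{proof}
The last equation in (A.2) is a linear equation for $\gamma$. Its operator maps functions of mean zero in $H^s$ to functions of mean zero in $H^{s-1}$, since $\int w_\pm\,d\al=0$. By Lemma \ref{lem3.1} it is analytic in $z$. At $z_0$ it is $\frac12(1+\mu+\eps\Lambda)$, which is invertible. So $\gamma$, $w_\pm$ and $V$ are analytic with values in $H^s$. The same equation then gives $V_\al\in H^s$.

Let $\Phi_r$ be the flow of $Y$. The solution of \eqref{1.1} depends only on the curve, so $V[z\circ\Phi_r]=V[z]\circ\Phi_r$. Differentiating $j$ times at $r=0$, in $H^2$, gives \eqref{3.1}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop2.5}:} By analyticity, each derivative of $V:H^2\to H^2$ is bounded on a fixed ball about $z_0$. The right side of \eqref{3.1} is thus a smooth $H^2$-valued function of $(z,Yz,\dots,Y^jz)\in(H^2)^{j+1}$, and it is affine in the last entry.

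Let $\mathcal Y$ be any of the algebras $H^m$, $H^s$, $\XX$. The map $u\mapsto z_\al=iRe^{i(\al+u+g)}$ is analytic in $\mathcal Y$. The map $z_\al\mapsto(V,V_\al)$ is smooth in $\mathcal Y$. This follows from Lemma \ref{lem3.2} for $H^s$, from \eqref{3.1} with $Y=\partial_\al$ for $H^m$, and from \eqref{3.1} with $Y=X$ for $\XX$. The formula $T_\al=R_t-V(1+\theta_\al)$ and the Leibniz rule then show that $u\mapsto T$ is smooth in $\mathcal Y$. Hence so are $b$ and $F$. Taylor's theorem gives \eqref{2.4} and its version in $\XX$.

In each of these steps the highest derivative of $u$ enters linearly, which gives \eqref{2.2}. For $m=2$, both $\partial_\al b$ and $\partial_\al F$ have the form $G_0(u)+G_1(u)u_\al$, where $G_0$ and $G_1$ are smooth on a ball of $\dot H^1$, with values in $H^1$ and in the bounded operators on $H^1$. Taylor expansion of $G_0$ and $G_1$ gives \eqref{2.3}. Finally, \eqref{2.1} follows from
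\begin{equation}\label{3.2}
b_\al=V\kappa-R_t/R. 
\end{equation}
\qed

\begin{lemma}[See the appendix for the proof]\label{lem3.3}
Let $[f]=\sum_{j\le n}\|X^jf\|_0$. For smooth $f,h$, for $0\le i\le n$, $0\le j<n$ and $\eta>0$,
\begin{gather*}
\|\rho^n\,\partial_\al^if\,\partial_\al^{n-i}h\|_0\le C\big(|f|_\infty[h]+|h|_\infty[f]\big),\\
\|X^jf\|_0\le\eta\|X^nf\|_0+C_\eta\|f\|_0 .
\end{gather*}
\end{lemma}

The last two lemmas are needed only for Theorem \ref{thm2}.

\begin{lemma}\label{lem3.4}
Let $s>1$. If $u$ is smooth and $\|u\|_s$ is small, then
\[
V_{\al\al}=-pRV\theta_\al-\eps^{-1}\Re(w_++\mu w_-)\,\HH\theta_\al+e,\qquad|e+\cos\al|_\infty\le C\|u\|_s .
\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to a term that is a smooth function of $u\in\dot H^s$ with values in $C(\mathbb T)$. Cauchy's formula gives $\CC[z]W_\pm=\pm W_\pm+$ const, so
\[
\pm W_\pm+i\HH W_\pm=(\CC[z]-\CC[z_0])W_\pm+\text{const}.
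\]
Differentiate this, multiply by $z_\al$, and put $G_\pm=z_\al\partial_\al W_\pm$. By Lemma \ref{lem3.1} and the embedding $H^{s-1/2}\subset C(\mathbb T)$, we get $\pm G_\pm+i\HH G_\pm\approx0$. Hence $\Re G_\pm\approx\pm\HH\Im G_\pm$.

Now $G_\pm=\partial_\al w_\pm-i(1+\theta_\al)w_\pm$ and $\Im w_\pm=RV$. Using the commutator estimate again,
\[
\partial_\al\Re w_\pm\approx-RV\theta_\al\mp\HH(\theta_\al\Re w_\pm)\approx-RV\theta_\al\mp\Re w_\pm\,\HH\theta_\al .
\]
Insert this in $\eps V_{\al\al}=\partial_\al\Re(w_+-\mu w_-)$. At $u=0$ the remainder is $-\cos\al$.
\end{proof}

\begin{lemma}[See the appendix for the proof]\label{lem3.5}
For each $r\ge2$ there are $\sigma_r,C_r>0$ with the following property. Suppose a smooth curve of area $\pi$ has $|\theta|_\infty\le\sigma_r$, and put $M=|\kappa|_\infty$ and $B=\|\theta_{\al\al}\|_0+M^2$. Then
\begin{equation}\label{3.3}
|V-\cos\al|_\infty,\quad|b-\sin\al|_\infty,\quad|R-1|,\quad|R_t|\ \le\ \tfrac1{10},
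\end{equation}
and
\[
|V_\al|_\infty\le C_rM^{1/r},\qquad|V_{\al\al}|_\infty\le C_rMB^{2/r},\qquad\|V_{\al\al\al}\|_0\le C_rM^{1/r}B .
\]
\end{lemma}

\section{Energy estimate}

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(d\al/2\pi)$. By \eqref{2.6},
\[
k^{2s}a_k-(k+1)^{2s}c_{k+1}=k^s(k+1)^s\big(s_*-s+O(k^{-1})\big).
\]
Shifting the index of summation in Lemma \ref{lem2.6}, we obtain for every $s\ge0$
\begin{equation}\label{4.1}
\Re\langle\Lambda^s\LL u,\Lambda^su\rangle=(s_*-s)\langle\cos\al\,\Lambda^su,\Lambda^su\rangle+O(\|u\|_s\|u\|_{s-1}).
\end{equation}
For $s\ge1$ we also use the periodic form of the Kato--Ponce estimate \cite{KP},
\[
\|\Lambda^s(hu_\al)-h\Lambda^su_\al\|_0\le C\big(|h_\al|_\infty\|u\|_s+\|h\|_s|u_\al|_\infty\big).
\]

Write (B) as $u_t=\LL u-hu_\al+(F-\cA u)$, with $h=b-\sin\al$. Integration by parts and Proposition \ref{prop2.5} give, for $s>1$ and $\|u\|_s\le\delta_0$,
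\begin{equation}\label{4.2}
\begin{split}
\tfrac12\frac d{dt}\|u\|_s^2\le{}&(s_*-s)\langle\cos\al\,\Lambda^su,\Lambda^su\rangle+C\|u\|_s\|u\|_{s-1}\\
&+C(|u_\al|_\infty+\|u\|_s)\|u\|_s^2 .
\end{split}
\end{equation}
For $s=2$, by \eqref{2.3}, this holds whenever $\|u\|_1\le\delta_0$, and with the last term replaced by $C(|u_\al|_\infty+\|u\|_1)\|u\|_2^2$.

\medskip
\noindent{\bf Proof of Proposition \ref{prop2.8}:} Let $C_0$ be the norm of $\cA$ on $L^2$, and fix $n\ge\max\{2C_0+3,s,s_*\}$. The equivalence of $E$ and $\tn u^2$ follows from Note \ref{note2.2} and Lemma \ref{lem3.3}.

Take a smooth cutoff $\chi$ that equals $1$ on $|\al|\le2\pi/3$ and is supported where $\rho>0$. Collect the lower-order terms in
\[
\ell(u)=\|u\|_{s-1}+\|\chi\Lambda^su\|_0+\sum_{j<n}\|X^ju_\al\|_0 .
\]
We have $\|\chi\Lambda^su\|_0\le\|\chi u\|_s+C\|u\|_{s-1}$ and $\|\chi u\|_{n+1}\le C\tn u$. Since $1<s<n+1$, interpolation and Lemma \ref{lem3.3} give, for each $\eta>0$,
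\begin{equation}\label{4.3}
\ell(u)\le\eta\tn u+C_\eta\|u\|_0 .
\end{equation}

If $s\ge s_*$, use $-\cos\al\le1$ in \eqref{4.2}. If $s<s_*$, use $\cos\al\le-\frac12+\frac32\chi^2$. In both cases
\begin{equation}\label{4.4}
\tfrac12\frac d{dt}\|u\|_s^2\le\omega\|u\|_s^2+C\tn u\,\ell(u)+CNE .
\end{equation}

Next let $y=\partial_\al^{n+1}u$. Then
\[
y_t+by_\al+(n+1)b_\al y=\partial_\al^{n+1}F-\sum_{i=2}^{n+1}\binom{n+1}i\partial_\al^ib\,\partial_\al^{n+2-i}u .
\]
Multiply by $\rho^{2n}y$ and integrate. The transport terms contribute the integral of $y^2$ against
\begin{equation}\label{4.5}
-n\rho^{2n-1}(\rho\cos\al-b\rho_\al)-\big(\tfrac12\cos\al+(n+\tfrac12)h_\al\big)\rho^{2n}.
\end{equation}
We may assume $|h|_\infty\le1/10$. On the support of $\rho_\al$ we have $|\sin\al|\ge1/\sqrt2$, so $-b\rho_\al\ge\frac35|\rho_\al|$. By Definition \ref{def2.1}, $\rho\cos\al-b\rho_\al\ge\rho/2$ everywhere. By \eqref{2.1}, the expression \eqref{4.5} is at most $(-\frac12(n-1)+CN)\rho^{2n}$.

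In the sum, write $b=\sin\al+h$. After multiplication by $\rho^n$, the terms with $\sin\al$ have $L^2$ norm at most $C\ell(u)$. Those with $h$ have norm at most $CN\tn u$, by Lemma \ref{lem3.3} applied to $h_\al$ and $u_\al$.

The commutator of $X$ or $\partial_\al$ with an operator of order zero again has order zero. Therefore
\[
\|\rho^n\partial_\al^{n+1}F\|_0\le C_0\|\rho^ny\|_0+C\ell(u)+C\tn u^2 .
\]
The leading constant $C_0$ does not depend on $n$. By the choice of $n$,
\[
\tfrac12\frac d{dt}\|\rho^ny\|_0^2\le-\|\rho^ny\|_0^2+C\tn u\,\ell(u)+CNE .
\]
Add this to \eqref{4.4}, and use \eqref{4.3} and $\omega\ge-1$. The linear case is the same computation with $h=0$ and $F=\cA u$. \qed

\section{Existence and Decay of Solutions}

\noindent{\bf Proof of Proposition \ref{prop2.7}:} Use the Galerkin approximation $u_t=P_K(F(u)-b(u)u_\al)$, where $P_K$ keeps the modes $2\le|k|\le K$. By the Kato--Ponce estimate, \eqref{2.1} and \eqref{2.2},
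\begin{equation}\label{5.1}
\frac d{dt}\|u\|_m\le C(\|u\|_{m-1})(1+|u_\al|_\infty)(1+\|u\|_m),\qquad m\ge2,
\end{equation}
uniformly in $K$. Also $\|u_t\|_1\le C(1+\|u\|_2)$. The case $m=2$ therefore gives a common interval of existence, whose length depends only on $\|u_0\|_2$. By induction, all higher norms are bounded on that interval.

Since $b$ and $F$ are Lipschitz in $H^1$, the difference $w$ of two approximations satisfies $\frac d{dt}\|w\|_1\le C\|w\|_1+C/K$, where $K$ is the smaller index. So the approximations converge to a smooth solution. The same estimate gives uniqueness. The continuation statement follows from \eqref{5.1}. \qed

\medskip
We turn to the linear problem, and allow $u$ to be complex-valued.

\begin{lemma}\label{lem5.1}
If $u\in\dot\XX$, $\LL u=\lambda u$ and $\Re\lambda\ge0$, then $u=0$.
\end{lemma}

\begin{proof}
The positive and negative frequency parts of $u$ satisfy the equation separately. Both belong to $H^{n+1}$ near $\al=0$, since $\HH$ is pseudolocal. By symmetry we may assume that $u=\sum_{k\ge2}u_ke^{ik\al}$.

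Define $m_2=1$ and $m_{k+1}=m_ka_k/c_{k+1}$. By \eqref{2.6}, $m_k$ is comparable to $k^{2s_*}$. The sequence $y_k=\sqrt{m_k}\,u_k$ satisfies
\begin{equation}\label{5.2}
\lambda y_k=\beta_ky_{k+1}-\beta_{k-1}y_{k-1},
\end{equation}
where $\beta_1=0$ and
\[
\beta_k^2=a_kc_{k+1}=\frac14\cdot\frac k{k+q}\cdot\frac{k+1}{k+1+q}\cdot(k-1)(k+2p).
\]
The sequence $\beta_k$ is strictly increasing, and $\beta_k=O(k)$. Multiplying \eqref{5.2} by $\bar y_k$ and summing,
\begin{equation}\label{5.3}
\Re\lambda\sum_{k=2}^K|y_k|^2=\beta_K\Re(y_{K+1}\bar y_K).
\end{equation}
Hence $\Re(u_{k+1}\bar u_k)\ge0$, and so $|u_k|\le|u_k+u_{k+1}|$ for all $k\ge2$. The numbers $u_k+u_{k+1}$ are the Fourier coefficients of $(1+e^{-i\al})u$.

Suppose $u\in H^r$ for an integer $r$ with $1\le r\le n$. Then $\sin\al\,u_\al=(\cA-\lambda)u\in H^r$, so $\sin\al\,u\in H^{r+1}$. The function $(1+e^{-i\al})/\sin\al$ is smooth away from $\al=0$, and $u\in H^{n+1}$ near $\al=0$. Thus $(1+e^{-i\al})u\in H^{r+1}$, and the inequality above gives $u\in H^{r+1}$. By induction $u\in H^{n+1}$. Since $n\ge s_*$, we conclude that $\sum k^2|y_k|^2<\infty$.

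Letting $K\to\infty$ in \eqref{5.3} shows that $y=0$ or $\Re\lambda=0$. In the second case, \eqref{5.2} gives
\[
0=\sum_{k\ge2}\beta_k\Re\big(\lambda y_k\bar y_{k+1}+y_k\overline{\lambda y_{k+1}}\big)=-\sum_{k\ge2}(\beta_k^2-\beta_{k-1}^2)|y_k|^2 .
\]
The products $y_k\bar y_{k+2}$ have cancelled in pairs, and all sums converge absolutely. Hence $y=0$.
\end{proof}

The operator $\LL$ is a transport operator plus an operator of order zero. It generates a semigroup $S(t)$ on $\dot H^0$ that preserves smooth functions, and $\|S(t)u\|_0\le e^{Ct}\|u\|_0$ by \eqref{4.1}.

\begin{lemma}\label{lem5.2}
The bound $\tn{S(t)u}\le Ce^{\nu t}\tn u$ holds for some $\nu\in(\omega,0)$ if $s<s_*$, and for every $\nu>\omega$ if $s\ge s_*$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop2.8} and density, $S(t)$ is bounded on $\dot\XX$, locally uniformly in $t$, and
\[
E(S(1)u)\le e^{2(\omega+\eta)}E(u)+C_\eta\|u\|_0^2 .
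\]
Use $E^{1/2}$ as a Hilbert norm on $\dot\XX$. The embedding in $L^2$ is compact, so $\|u\|_0^2/E(u)$ is as small as we wish on a suitable closed subspace of finite codimension. Hence $S(1)$ is the sum of an operator of norm at most $e^{\omega+2\eta}$ and one of finite rank. Its spectrum outside the closed disc of radius $e^\omega$ therefore consists of isolated eigenvalues of finite multiplicity.

Suppose one of them has modulus at least $1$. Its eigenspace is finite-dimensional and invariant under $S(t)$. So it contains some $u\ne0$ with $S(t)u=e^{\lambda t}u$ and $\Re\lambda\ge0$, contrary to Lemma \ref{lem5.1}. The spectral radius of $S(1)$ is thus less than $1$ if $\omega<0$, and at most $e^\omega$ if $\omega\ge0$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop2.9}:} Let $\nu_0>\omega$ be an exponent given by Lemma \ref{lem5.2}. It suffices to prove the claim for each $\nu>\nu_0$. Fix $t_0$, to be chosen below, and assume $N\le\delta_1$.

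By \eqref{2.7}, $\tn{u(t)}\le C(t_0)\tn{u(0)}$ for $t\le t_0$. Also $\|u_t-\LL u\|_0\le C\delta_1\tn u$. Duhamel's formula in $L^2$ and Lemma \ref{lem5.2} give, for $t\le t_0$,
\[
\|u(t)\|_0\le\big(Ce^{\nu_0t}+C(t_0)\delta_1\big)\tn{u(0)}\le2Ce^{\nu_0t}\tn{u(0)},
\]
provided $\delta_1$ is small in terms of $t_0$. Insert this in \eqref{2.7}, with $\eta=(\nu_0-\omega)/3$ and $C\delta_1\le\eta$. We obtain $E(t)\le C_1e^{2\nu_0t}E(0)$ for $t\le t_0$, where $C_1$ does not depend on $t_0$. Choose $t_0$ so that $C_1\le e^{2(\nu-\nu_0)t_0}$, and iterate over consecutive intervals of length $t_0$. \qed

\section{Instability and Breakdown}

In this section $d=2-p\ge0$, so that $s_*=\frac32-d$. We use $\tn\cdot$ with $s=s_0\in(1,\frac32)$. If $d>0$, we take $s_*<s_0<s_1<\frac32$. Proposition \ref{prop2.9} then holds with an exponent $\nu<d$, and if $d>0$ we may require $\nu<s_1-s_*$.

Let $D_t=\partial_t+b\,\partial_\al$ be the derivative along characteristics. From (A.1) and \eqref{3.2},
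\begin{equation}\label{6.1}
D_t\kappa=-V\kappa^2-R^{-2}V_{\al\al}.
\end{equation}

Take an odd function $G\in C_c^\infty(-1,1)$ with $G'(0)=1$. For small $l>0$, let $u_*$ be the multiple of $\QQ[\,lG((\al-\pi)/l)]$ whose derivative at $\pi$ is $1$. Since $\rho$ vanishes near $\pi$, we have $\tn{u_*}=O(l^{3/2-s_0})$. We fix $l$ below and then take $u_0=\delta u_*$ with $\delta$ small. The corresponding $\theta_0$ tends to zero in every $H^m$ as $\delta\to0$.

By uniqueness, $u$ stays odd while $\tn u\le\delta_0$. Then $b$ and $\Re w_\pm$ vanish at $\al=\pi$. By \eqref{6.1} and Lemma \ref{lem3.4}, the quantity $K(t)=\kappa(\pi,t)-1$ satisfies
\begin{equation}\label{6.2}
\big|K'-dK-K^2\big|\le C\tn u(1+|K|)^2,\qquad K(0)=\delta+O(\delta^2).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}(i):} While $N\le\delta_1$, we have $|K|\le CN$ and $\tn u\le C\tn{u_*}\delta e^{\nu t}$, with constants independent of $l$. Hence
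\[
(e^{-dt}K)'\ge e^{-dt}K^2-C\tn{u_*}\delta e^{(\nu-d)t}.
\]
For small $l$ it follows that
\begin{equation}\label{6.3}
K\ge\tfrac12\delta e^{dt},\qquad\tn u\le C\tn{u_*}N .
\end{equation}
Suppose $N<\delta_1$ throughout. Then the solution is global and $K\to\infty$. For $d>0$ this is \eqref{6.3}, and for $d=0$ it follows from $K'\ge\delta^2/4-C\delta e^{\nu t}$. This contradicts $|K|\le CN$. So $N$ reaches $\delta_1$. At that time
\[
|\kappa-1|_\infty\ge\tfrac12|u_\al|_\infty-C\tn u\ge\delta_1/4,
\]
by \eqref{6.3}, once $l$ is fixed small enough. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}(ii):} Let $d>0$, and suppose that a smooth solution exists for all $t\ge0$. We derive a contradiction for small $\delta$. Constants may now depend on $u_*$, but not on $\delta$.

\smallskip
\emph{Step 1: the linear stage.} Put $Z=\|u\|_{s_1}^a\|u\|_2^{1-a}$, where $as_1+2(1-a)=\frac32$. Then $|u_\al|_\infty+\|u\|_{s_1}\le CZ$. While $N\le\delta_1$ and $\|u\|_{s_1}\le\delta_0$, inequality \eqref{4.2} gives, for $s=s_1$ and $s=2$,
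\begin{equation}\label{6.4}
\frac d{dt}\|u\|_s\le\big(s-s_*+C|u_\al|_\infty+C\|u\|_{s_1}\big)\|u\|_s+C\|u\|_1 .
\end{equation}
Since $\|u\|_1\le C\delta e^{\nu t}$ and $\nu<s-s_*$, we obtain
\[
\|u\|_s\le C\delta e^{(s-s_*)t}\exp\Big(C\int_0^tZ\Big),\qquad Z\le C\delta e^{dt}\exp\Big(C\int_0^tZ\Big).
\]
Define $t_1$ by $\delta e^{dt_1}=\delta_2$, where $\delta_2$ is small and independent of $\delta$. A continuity argument shows that the hypotheses above hold, and $\int_0^tZ\le1$, for all $t\le t_1$. At time $t_1$, for some $c_1>0$,
\[
K\ge\delta_2/2,\quad Z\le1,\quad|\kappa|_\infty\le2,\quad\tn u+\|u\|_{s_1}\le C\delta^{c_1},\quad\|u\|_2\le C\delta^{-1/(2d)} .
\]

\emph{Step 2: a logarithmic bound.} For $t\ge t_1$ let $M=|\kappa|_\infty$ and $I=\int_{t_1}^tM$. Inequality \eqref{6.4} holds whenever $\|u\|_{s_1}\le\delta_0$. By this and \eqref{2.7}, each of $\tn u$, $\|u\|_{s_1}$ and $\|u\|_2$ grows by a factor of at most $Ce^{CI}$ while the first two stay below $\delta_0$. So there is $c_2>0$ such that, as long as
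\begin{equation}\label{6.5}
I\le c_2\log(1/\delta),
\end{equation}
we have
\begin{equation}\label{6.6}
\tn u+\|u\|_{s_1}\le\delta^{c_1/2},\qquad\|u\|_2\le\delta^{-C},\qquad Z\le Ce^{CI}.
\end{equation}

The $j$th Littlewood--Paley block of $\HH u_\al$ is bounded in $L^\infty$ by $C|u_\al|_\infty$. It is also bounded by
\[
C\min\big\{2^{j(3/2-s_1)}\|u\|_{s_1},\,2^{-j/2}\|u\|_2\big\}\le CZ\,2^{-c|j-j_0|}
\]
for some real $j_0$. Summing over $j$ gives $|\HH u_\al|_\infty\le C(1+|u_\al|_\infty)\log(2+Z)$. By Lemma \ref{lem3.4}, under \eqref{6.5},
\begin{equation}\label{6.7}
|V_{\al\al}|_\infty\le CM(1+I).
\end{equation}

\emph{Step 3: the curvature becomes large.} Fix a large constant $A$. Suppose $M<A(1+I)$ on $[t_1,t_1+4/\delta_2]$. By Gronwall's inequality $I$ is then bounded independently of $\delta$, so \eqref{6.6} holds. By \eqref{6.2}, $K'\ge K^2/2$, and $K$ becomes infinite within this interval. That is impossible. Hence there is a first time $t_2$ at which $M=A(1+I)$, and $I(t_2)$ is bounded independently of $\delta$.

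At time $t_2$, \eqref{6.6} gives $|\kappa|\le2$ on $|\al|\le2\pi/3$, and $V\le-1/3$ elsewhere. At a point where $|\kappa|=M$, \eqref{6.1} and \eqref{6.7} give $D_t\kappa\ge(\frac13-C/A)M^2>0$. Also $D_t|\kappa|\ge0$ there, because $t_2$ is the first such time. So $\kappa>0$ at every such point.

We claim that, as long as \eqref{3.3} and
\begin{equation}\label{6.8}
|V_{\al\al}|_\infty\le R^2M^2/100
\end{equation}
hold after $t_2$, we have
\begin{equation}\label{6.9}
M^2/4\le M'\le2M^2\quad\text{a.e.}
\end{equation}
Call a characteristic \emph{rear} if it starts from $2\pi/3\le|\al|\le\pi$ at time $t_2$. At that time $-\kappa<M$ on the rear characteristics, and $|\kappa|\le2<M/16$ on the others. While $-\kappa<M$ on the rear characteristics and $|\kappa|<M/16$ on the others, $M$ is the maximum of $\kappa$ over the rear ones.

On these $V\le-1/3$ for $t\le t_2+4/A$, because $|b|\le2$ and $A$ is large. So \eqref{6.1} gives \eqref{6.9}, which in turn forces $t<t_2+4/A$. Moreover, $-D_t\kappa\le M^2/100<M'$ on the rear characteristics, and on the others
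\[
D_t|\kappa|\le\Big(\frac{1.1}{256}+\frac1{100}\Big)M^2<\frac{M'}{16}.
\]
Both inequalities for $\kappa$ therefore persist, and the claim follows. In particular,
\begin{equation}\label{6.10}
\int_{t'}^{t}M\le4\log\frac{M(t)}{M(t')}\qquad(t_2\le t'\le t).
\end{equation}

Put $c_3=c_2/8$. While \eqref{6.9} holds and $M\le\delta^{-c_3}$, inequality \eqref{6.10} gives \eqref{6.5} with room to spare. It also gives $1+I\le4M/A$. Then \eqref{6.6} and \eqref{6.7} give \eqref{3.3} and \eqref{6.8} with strict inequalities. By continuity, \eqref{6.9} holds up to a time $t_3$ at which $M=\delta^{-c_3}$. At that time, by \eqref{6.6},
\[
|\theta|_\infty\le C\delta^{c_1/2},\qquad B=\|\theta_{\al\al}\|_0+M^2\le M^{C_2},
\]
with $C_2$ independent of $\delta$.

\smallskip
\emph{Step 4: breakdown.} After $t_3$ we use Lemma \ref{lem3.5}, with $r$ to be chosen. Assume that $|\theta|_\infty\le\sigma_r$ and that \eqref{6.8} holds. Then \eqref{3.3} and \eqref{6.9} hold. Differentiating (A.1) twice gives
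\begin{gather*}
D_t\theta_{\al\al}=-2b_\al\theta_{\al\al}-b_{\al\al}(1+\theta_\al)-V_{\al\al\al}/R,\\
Rb_{\al\al}=V\theta_{\al\al}+V_\al(1+\theta_\al).
\end{gather*}
Hence $B'\le(C_3M+C_r'M^{1/r})B$, where $C_3$ is an absolute constant. Since $M\ge\delta^{-c_3}$, this is at most $2C_3MB$ for small $\delta$. By \eqref{6.10}, $B\le M^{C_4}$ with $C_4=\max\{C_2,8C_3\}$, which does not depend on $r$.

Choose $r=4C_4$. Then $|V_{\al\al}|_\infty\le C_rM^{3/2}$, so \eqref{6.8} holds strictly. Also $|D_t\theta|=|f|\le CM^{1/2}$, and $\int_{t_3}^tM^{1/2}\le8M(t_3)^{-1/2}$ by \eqref{6.9}. So $|\theta|_\infty<\sigma_r$ for small $\delta$. The two assumptions therefore persist, and $M'\ge M^2/4$ for all later times. Thus $M$ becomes infinite in finite time, a contradiction. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem3.3}:} Let $r_i=2n/i$, with $r_0=\infty$. For $1\le i<n$, integration by parts and H\"older's inequality give
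\[
|Xh|_{r_i}^2\le C|h|_{r_{i-1}}\big(|X^2h|_{r_{i+1}}+|Xh|_{r_{i+1}}\big).
\]
The sums $M_i=\sum_{j\le i}|X^jf|_{r_i}$ therefore satisfy $M_i^2\le CM_{i-1}M_{i+1}$. It follows that $M_i\le C|f|_\infty^{1-i/n}[f]^{i/n}$. Since $|\rho^i\partial_\al^if|_{r_i}\le CM_i$, the first claim follows from the inequalities of H\"older and Young. The same argument with all exponents equal to $2$ gives $\|X^jf\|_0\le C\|f\|_0^{1-j/n}[f]^{j/n}$, which implies the second. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem3.5}:} We use Calder\'on's theorem \cite{Ca,CMM} in the following form. For $1<r<\infty$, the norm of $\CC[z]-\CC[z_0]$ on $L^r$ tends to zero with $|\partial_\al(z-z_0)|_\infty$. Below, $o(1)$ refers to $\sigma_r\to0$.

Clearly $R=1+o(1)$. Write the last equation of (A.2) as
\[
\Im w_+/R=\eps^{-1}\partial_\al^{-1}\Re(w_+-\mu w_-).
\]
At the circle, the operator acting on $\gamma$ is $-\frac12(\HH+q\partial_\al^{-1})$, which is invertible on the functions of mean zero in $L^r$. By Calder\'on's theorem, $\gamma$ and $w_\pm$ differ from their values at the circle by $o(1)$ in $L^r$. Hence $V-\cos\al=o(1)$ in $W^{1,r}$. In the formulas for $R_t$ and $T$, integrate $V\theta_\al$ and $V\theta\theta_\al$ by parts. This gives \eqref{3.3}.

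Let $h$ be holomorphic inside the curve, or outside it with $h(\infty)=0$, and smooth up to the boundary. Then $\CC[z]h=\mp h$. So the frequencies of $h$ have one sign, up to an error $o(1)|h|_r$. Since $z_\al^j=(ie^{i\al})^j(1+o(1))$, the M.~Riesz theorem shows that $G=hz_\al^j$ satisfies
\begin{equation}\label{7.1}
|G|_r\le C|\Im G|_r+C\sum_{|k|\le j}|\hat G(k)|\qquad(j=2,3).
\end{equation}
The same holds with $r$ replaced by $2$.

Let $w=w_\pm$ and $W=W_\pm$, and let primes denote complex derivatives. Put
\[
G_1=W'z_\al^2=w_\al-iR\kappa w,\qquad G_2=W''z_\al^3=\partial_\al G_1-2iR\kappa G_1 .
\]
We have $\Im G_1=RV_\al-R\kappa\Re w$. By \eqref{7.1}, $|G_1|_r+|w_\al|_r\le CM$, and therefore $|w|_\infty\le CM^{1/r}$. Next,
\[
\Im G_2=RV_{\al\al}-\theta_{\al\al}\Re w-R\kappa\Re(w_\al+2G_1),
\]
and the Fourier coefficients of $G_2$ with $|k|\le3$ are $O(M^2)$. So \eqref{7.1} in $L^2$ gives $\|w_{\al\al}\|_0\le CM^{1/r}B$. Finally, the Gagliardo--Nirenberg inequality gives
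\[|w_\al|_\infty\le C|w_\al|_r^{r/(r+2)}\|w_\al\|_1^{2/(r+2)}\le CMB^{2/r}.
\]
The lemma follows because $\eps V_\al=\Re(w_+-\mu w_-)$. \qed

\begin{thebibliography}{99}
\bibitem{Ca} A. P. Calder\'on, Cauchy integrals on Lipschitz curves and related operators, Proc. Nat. Acad. Sci. USA 74 (1977), 1324--1327.
\bibitem{CK} S. J. Chapman and J. R. King, The selection of Saffman--Taylor fingers by kinetic undercooling, J. Engrg. Math. 46 (2003), 1--32.
\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982), 361--387.
\bibitem{CE} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, Acta Math. 181 (1998), 229--243.
\bibitem{CP} P. Constantin and M. Pugh, Global solutions for small data to the Hele-Shaw problem, Nonlinearity 6 (1993), 393--415.
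\bibitem{DM} M. C. Dallaston and S. W. McCue, Corner and finger formation in Hele-Shaw flow with kinetic undercooling regularisation, European J. Appl. Math. 25 (2014), 707--727.
\bibitem{Do} J. Dombrowski, Spectral properties of real parts of weighted shift operators, Indiana Univ. Math. J. 29 (1980), 249--259.
\bibitem{EMS} U. Ebert, B. Meulenbroek and L. Sch\"afer, Convective stabilization of a Laplacian moving boundary problem with kinetic undercooling, SIAM J. Appl. Math. 68 (2007), 292--310.
\bibitem{EM} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, Ann. of Math. 92 (1970), 102--163.
\bibitem{FS} F. Faure and J. Sj\"ostrand, Upper bound on the density of Ruelle resonances for Anosov flows, Comm. Math. Phys. 308 (2011), 325--364.
\bibitem{GGHPS} F. Gancedo, E. Garc\'ia-Ju\'arez, S. V. Haziot, N. Patel and R. M. Strain, Nonlinear stability of 3D Muskat bubbles, arXiv:2609.30197.
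\bibitem{GGPS} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, Global regularity for gravity unstable Muskat bubbles, Mem. Amer. Math. Soc. 292 (2023).
\bibitem{GP} M. G\"unther and G. Prokert, On travelling-wave solutions for a moving boundary problem of Hele-Shaw type, IMA J. Appl. Math. 74 (2009), 107--127.
\bibitem{He} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, Proc. Amer. Math. Soc. 118 (1993), 627--634.
\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley, Removing the stiffness from interfacial flows with surface tension, J. Comput. Phys. 114 (1994), 312--338.
\bibitem{Kao} C.-Y. Kao, F. Brau, U. Ebert, L. Sch\"afer and S. Tanveer, A moving boundary model motivated by electric breakdown: II. Initial value problem, Physica D 239 (2010), 1542--1559.
\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, Comm. Pure Appl. Math. 41 (1988), 891--907.
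\bibitem{MES} B. Meulenbroek, U. Ebert and L. Sch\"afer, Regularization of moving boundaries in a Laplacian field by a mixed Dirichlet--Neumann boundary condition: exact results, Phys. Rev. Lett. 95 (2005), 195004.
\bibitem{TSBE} S. Tanveer, L. Sch\"afer, F. Brau and U. Ebert, A moving boundary problem motivated by electric breakdown: I. Spectrum of linear perturbations, Physica D 238 (2009), 888--901.
\bibitem{YT2} J. Ye and S. Tanveer, Global existence for a translating near-circular Hele-Shaw bubble with surface tension, SIAM J. Math. Anal. 43 (2011), 457--506.
\bibitem{YT1} J. Ye and S. Tanveer, Global solutions for a two-phase Hele-Shaw bubble for a near-circular initial shape, Complex Var. Elliptic Equ. 57 (2012), 23--61.
\end{thebibliography}

\end{document}
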